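\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ov}{\overline}

\begin{document}
\title{PV Numbers and the Rationality of Some Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper is about a conjecture of Stanley \cite[\S5]{stanley}. The
following result of his is typical of what led to it. If $v(n)$ is the
sum of the squares of the coefficients of
$\prod_{i=1}^n(1+x^{F_{i+1}})$, where $F_i$ is a Fibonacci number, then
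$$ \sum_{n\geq 0}v(n)x^n=\frac{1-2x^2}{1-2x-2x^2+2x^3}. $$
Similar formulas with $2^i$ in place of $F_i$ appear in \cite{stern}.
Ekhad and Zeilberger \cite{zeil} gave an algorithm that looks for such
formulas for any linear recurrence. They conjectured that it terminates
on all inputs exactly when the largest zero of the characteristic
polynomial is a PV number. Stanley conjectured that this condition is
also necessary and sufficient for the generating functions themselves
to be rational. We prove Stanley's conjecture for all but finitely many
irreducible recurrences of each order, and we prove a two-variable
version for all of them.

Throughout, $f_0,f_1,\dots$ are positive integers satisfying a linear
recurrence of order $d$. Its characteristic polynomial is monic, has
integer coefficients, is irreducible, and has a zero $\beta>1$ that is
strictly larger in modulus than the other zeros. If the other zeros all
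have modulus less than 1, then $\beta$ is a \emph{PV number}. If they
have modulus at most 1, with equality for some zero, then $\beta$ is a
\emph{Salem number}. Otherwise a second zero lies outside the unit
circle.

An \emph{$f$-product} is a sequence of the form
\begin{equation}\label{eq:prod}
 I_n(x)=P(x)\prod_{i=0}^{n-1}\ \sum_{a\in\ce}p_a\,
 x^{a_0f_i+a_1f_{i+1}+\cdots+a_{d-1}f_{i+d-1}},
\end{equation}
where $\ce\subset\zz^d$ is finite, $p_a\in\cc$, and
$P\in\cc[x,x^{-1}]$. These are the products treated in \cite{zeil}.
Write $I_n(x)=\sum_kc_n(k)x^k$. For
$\alpha=(\alpha_0,\dots,\alpha_{m-1})\in\nn^m$ with $\alpha_0>0$, set
$|\alpha|=\sum\alpha_i$ and
$$ u_\alpha(n)=\sum_{k\in\zz}c_n(k)^{\alpha_0}\cdots
   c_n(k+m-1)^{\alpha_{m-1}},\qquad
   J_\alpha(x)=\sum_{n\geq 0}u_\alpha(n)x^n. $$
We write $u_r$ and $J_r$ when $\alpha=(r)$. Multiplying $I_n(x)$ by a
power of $x$ does not change $u_\alpha(n)$, so negative exponents are
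only a convenience.

The conjecture says that $J_\alpha(x)$ is rational for all $f$-products
and all $\alpha$ if and only if $\beta$ is a PV number. (The product
must be allowed to vary. For every $\beta>2$ the product
$\prod(1+x^{f_i})$ has $u_\alpha(n+1)=2u_\alpha(n)$ for large $n$.)

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] If $\beta$ is a PV number, then $J_\alpha(x)$ is rational
for every $f$-product and every $\alpha$.
\item[(b)] Suppose that $\beta$ is neither a PV number nor a Salem
number. For every sufficiently large $N$ and every $r\geq 2$, the
series $J_r(x)$ of
\begin{equation}\label{eq:N}
 \prod_{i=0}^{n-1}\left(1+x^{f_i}+x^{2f_i}+\cdots+x^{(N-1)f_i}\right)
\end{equation}
is not rational.
\item[(c)] If $\beta$ is a Salem number and $\beta\geq 10^4$, then
there are an $f$-product and an $\alpha$ with $|\alpha|=4$ for which
$J_\alpha(x)$ is not rational.
\end{enumerate}
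\end{thm}

A Salem number has even degree at least 4, and only finitely many of a
given degree are less than $10^4$. Hence we have the following.

\begin{cor}
For the recurrences above, Stanley's conjecture is true whenever $d=2$
or $d$ is odd. For each other $d$ it is true with at most finitely many
exceptions.
\end{cor}

We have not settled the conjecture for Salem numbers less than $10^4$.
The exceptions disappear, however, if we also keep track of the index
at which the product starts.

\begin{thm}\label{thm:two}
Let $v_N(k,n)$ be the sum of the squares of the coefficients of
$\prod_{i=k}^{k+n-1}(1+x^{f_i}+\cdots+x^{(N-1)f_i})$. If $\beta$ is a
PV number, then
$$ \sum_{k,n\geq 0}v_N(k,n)s^kx^n $$
is rational for every $N$. If $\beta$ is not a PV number, then this
series is not rational for any sufficiently large $N$.
\end{thm}

Theorem~\ref{thm:main}(a) is the easy half. Its proof is the finite
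automaton argument of Frougny \cite{frougny}; see also Sanna
\cite{sanna} for power sums in the Fibonacci case. The closest earlier
work on the converse is that of Berend and Frougny \cite{bf} and of
Frougny and Pelantov\'a \cite{fp}, who showed that certain automata
attached to the base $\beta$ are finite only when $\beta$ is a PV
number. Such results say that a particular system of recurrences is
infinite, but an infinite system can still have a rational solution.
Moreover, if no conjugate of $\beta$ lies on the unit circle, then the
finite words with bounded integer digits and $\sum e_i\beta^i=0$ form a
regular language \cite[Thm.~3]{atz}. For such $\beta$, the series
$J_2(x)$ of \eqref{eq:N} becomes rational if the integers $f_i$ are
replaced by the real numbers $\beta^i$.

The two irrationality proofs are quite different. In
Section~\ref{sec:out} we use a theorem of Shmerkin to find the exact
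growth rate of $u_r(n)$, and this rate turns out to have a larger
Galois conjugate. In Sections~\ref{sec:salem} and \ref{sec:large} we
find series that agree to exponentially high order without being equal,
and we extract all of them from a single $J_\alpha(x)$.

\section{PV numbers}\label{sec:pv}
Let $\ell\colon\qq(\beta)\to\qq$ be the linear map with
$\ell(\beta^i)=f_i$ for all $i\geq 0$. The trace form is nondegenerate,
so for some nonzero $\kappa\in\qq(\beta)$ we have
\begin{equation}\label{eq:ell}
 \ell(y)=\kappa y+\sum_\sigma\sigma(\kappa y).
\end{equation}
Here and below $\sigma$ ranges over the $d-1$ embeddings of
$\qq(\beta)$ in $\cc$ other than the inclusion. Thus
$f_i\sim\kappa\beta^i$ and $\kappa>0$.

Identify $a\in\zz^d$ with $\sum a_j\beta^j\in\zz[\beta]$, and call the
elements of $\ce$ \emph{letters}. The $i$th factor of \eqref{eq:prod}
is then
$$ Q_i=\sum_{e\in\ce}p_e\,x^{\ell(e\beta^i)}. $$
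A term in the expansion of $Q_0\cdots Q_{n-1}$ is a word
$e_{n-1}\cdots e_0$. Its \emph{weight} is $\prod p_{e_i}$, its
\emph{value} is $\sum e_i\beta^i$, and its exponent is $\ell$ of its
value. The sums $u_\alpha(n)$ with $|\alpha|=r$ are precisely the sums
$\sum_k\prod_{j=1}^rc_n(k+m_j)$ with $m_1,\dots,m_r\in\zz$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Expand $\sum_k\prod_jc_n(k+m_j)$ as a sum over $r$-tuples of words of
length $n$. For $j<r$ let $y_j$ be the value of the $j$th word minus
the value of the $r$th. A tuple contributes the product of its weights
times $\varphi(\ell(y_1),\dots,\ell(y_{r-1}))$, where $\varphi$ is a
finitely supported function depending only on $P$ and the $m_j$.

Reading the words from the left, we obtain $y_j$ from 0 by $n$ steps
$y\mapsto\beta y+\delta$, with $\delta\in\ce-\ce$. Since
$|\sigma(\beta)|<1$, the conjugates $\sigma(y)$ of all the intermediate
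values are bounded independently of $n$. If the tuple contributes, then
$\ell(y_j)$ is bounded, so $|y_j|\leq C$ by \eqref{eq:ell}. We may take
$C\geq\max|\delta|/(\beta-1)$. Then $|y|>C$ implies
$|\beta y+\delta|>C$, so every intermediate value has $|y|\leq C$. Only
a finite set $S$ of elements of $\zz[\beta]$ satisfies all these
bounds. Hence $u_\alpha(n)$ is a weighted count of walks of length $n$
in a fixed digraph on $S^{r-1}$, and $J_\alpha(x)$ is rational.
\end{proof}

\section{A second zero outside the unit circle}\label{sec:out}
We deduce Theorem~\ref{thm:main}(b) from the following result.

\begin{thm}\label{thm:growth}
Let $d\geq 2$, and let $M\geq 1$ and $N\geq\beta^M$ be integers.
Suppose that $\beta^M$ is not a zero of any nonzero integer polynomial
whose coefficients are less than $N$ in absolute value. Then for the
product \eqref{eq:N} and every $r\geq 2$,
$$ \lim_{n\to\infty}u_r(n)^{1/n}=\frac{N^r}{\beta^{r-1}}, $$
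and $J_r(x)$ is not rational.
\end{thm}

Let $\xi_0,\xi_1,\dots$ be independent random variables, each uniform
on $\{0,1,\dots,N-1\}$. We need the following special case of a theorem
of Shmerkin \cite[Thm.~6.2 and Lemma~1.7]{shmerkin}. It is the only
deep result that we quote.

\begin{thm}[Shmerkin]\label{thm:sh}
Let $0<\lambda<1$ and $N\geq 1/\lambda$. Suppose that there is an $a>0$
such that $|R(\lambda)|\geq a^n$ for every $n\geq 1$ and every nonzero
integer polynomial $R$ of degree at most $n$ whose coefficients are
less than $N$ in absolute value. Then for every $\varepsilon>0$ there
is a constant $C$ such that $\sum_{j\geq 0}\xi_j\lambda^j$ lies in any
given interval of length $t$ with probability at most
$Ct^{1-\varepsilon}$.
\end{thm}

\begin{lem}\label{lem:max}
Under the hypotheses of Theorem~\ref{thm:growth},
$$ \limsup_{n\to\infty}\Big(\max_kc_n(k)\Big)^{1/n}\leq N/\beta. $$
\end{lem}

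\begin{proof}
Put $\theta=\beta^M$ and $\lambda=1/\theta$. If $R$ is a polynomial as
in Theorem~\ref{thm:sh}, then $\theta^nR(\lambda)$ is a nonzero
algebraic integer whose conjugates have modulus at most
$N(n+1)\theta^n$. Its norm is at least 1 in absolute value, so
$|R(\lambda)|\geq(N(n+1)\theta^n)^{-d}$. (This estimate goes back to
Garsia \cite{garsia}.) Thus Theorem~\ref{thm:sh} applies.

Let $g_j=f_{Mj}$, so $g_j\sim\kappa\theta^j$. Choose $C_0$ such that
$(N-1)\sum_{j<m}g_j\leq(C_0-1)\kappa\theta^m$ for all $m$, and fix
$0<\varepsilon<1$. The sum $\sum_{l<L}\xi_l\theta^l$ has the same
distribution as $\theta^{L-1}\sum_{l<L}\xi_l\lambda^l$, which is within
$N/(\theta-1)$ of $\theta^{L-1}\sum_{l\geq 0}\xi_l\lambda^l$. It
therefore lies in any given interval of length $2C_0$ with probability
at most
$$ p=C'\theta^{-(1-\varepsilon)L}, $$
where $C'$ does not depend on $L$. Fix $L$ large enough that $p<1$.
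Then choose $m_0$ such that
$$ (N-1)\sum_{l<L}\left|\frac{g_{m+l}}{\kappa\theta^m}-\theta^l\right|
   \leq 1\qquad(m\geq m_0). $$

If $\sum_{j<n'}\xi_jg_j=k$ and $m_0\leq m\leq n'-L$, then
\begin{equation}\label{eq:block}
 \Bigg|\sum_{l<L}\xi_{m+l}\theta^l-\frac{1}{\kappa\theta^m}
 \Big(k-\sum_{m+L\leq j<n'}\xi_jg_j\Big)\Bigg|\leq C_0.
\end{equation}
Given the $\xi_j$ with $j\geq m+L$, the event \eqref{eq:block} has
probability at most $p$. Applying this for $m=n'-L,\,n'-2L,\dots$ in
turn shows that for every integer $k$,
$$ \Pr\Big(\sum_{j<n'}\xi_jg_j=k\Big)\leq p^{(n'-m_0)/L-1}. $$

Now $c_n(k)=N^n\Pr(\sum_{i<n}\xi_if_i=k)$. Condition on the $\xi_i$
with $M\nmid i$, and use the last bound with $n'=\lceil n/M\rceil$. We
find that the upper limit in the lemma is at most
$$ Np^{1/(ML)}=N\beta^{-(1-\varepsilon)}(C')^{1/(ML)}. $$
Let $L\to\infty$, and then let $\varepsilon\to 0$.
\end{proof}

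\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The numbers $c_n(k)$ are nonnegative and sum to $N^n$, and at most
$C\beta^n$ of them are nonzero. By H\"older's inequality,
$$ \frac{N^{rn}}{(C\beta^n)^{r-1}}\leq u_r(n)\leq
   N^n\Big(\max_kc_n(k)\Big)^{r-1}. $$
Lemma~\ref{lem:max} now gives the stated limit.

Suppose that $J_r(x)$ is rational. Its coefficients are nonnegative, so
by Pringsheim's theorem its radius of convergence $\beta^{r-1}/N^r$ is
a pole. Its coefficients are also integers, so its reduced denominator
can be taken in $\qq[x]$. Hence $\sigma(\beta)^{r-1}/N^r$ is a pole for
every $\sigma$. These points lie inside the disk of convergence, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\gamma$ be a conjugate of $\beta$ with $1<|\gamma|<\beta$. Define
$M$ by $\beta^M\leq N<\beta^{M+1}$, and let $N$ be so large that
$|\gamma|^M\geq 8\beta$. We check the hypothesis of
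Theorem~\ref{thm:growth}.

Suppose that $R(\beta^M)=0$, where $R\in\zz[z]$ is nonzero and its
coefficients are less than $N$ in absolute value. The polynomial
$R^*(z)=z^{\deg R}R(1/z)$ has the distinct zeros $\beta^{-M}$ and
$\gamma^{-M}$ in the disk $|z|<1/2$. We have $|R^*(0)|\geq 1$, and
$|R^*(z)|<2N$ for $|z|=1/2$. Jensen's formula gives
$$ \frac{\beta^M}{2}\cdot\frac{|\gamma|^M}{2}<2N<2\beta^{M+1}, $$
contrary to $|\gamma|^M\geq 8\beta$.
\end{proof}

\begin{ex}
If $\beta<2$ and $\beta$ is not a unit, then Theorem~\ref{thm:growth}
applies with $M=1$ and $N=2$. For instance, let
$f_{i+3}=2f_{i+1}+2f_i$, so $\beta=1.769\dots$. The sum of the squares
of the coefficients of $\prod_{i<n}(1+x^{f_i})$ is
$(4/\beta)^{n+o(n)}$, and it satisfies no linear recurrence with
constant coefficients.
\end{ex}

\section{Salem numbers and shifted products}\label{sec:salem}
Let $\Delta$ be a finite multiset of integers. Define
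$$ V_k(x)=\sum_{n\geq 0}\#\Big\{(e_0,\dots,e_{n-1})\in\Delta^n:
   \sum_{i<n}e_if_{k+i}=0\Big\}\,x^n, $$
counting with multiplicity. We say that a formal power series is
\emph{rational of degree at most $m$} if it is a quotient of two
polynomials of total degree at most $m$. The main result of this
section is the following.

\begin{prop}\label{prop:deg}
Let $\beta$ be a Salem number, and let $\Delta$ contain every integer
of absolute value at most $3\beta+6$. Then there is no constant $C$
such that $V_k(x)$ is rational of degree at most $k^C$ for all large
$k$.
\end{prop}

Since $\sum e_if_{k+i}=\ell(\beta^k\sum e_i\beta^i)$, every word with
$\sum e_i\beta^i=0$ is counted by every $V_k(x)$. Call the other words
counted by $V_k(x)$ \emph{sporadic} for $k$. Then
\begin{equation}\label{eq:split}
 V_k(x)=V_\infty(x)+E_k(x),
\end{equation}
where $V_\infty(x)$ does not depend on $k$ and $E_k(x)$ counts the
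sporadic words. We show that sporadic words are very long, but that
they exist.

\begin{lem}\label{lem:long}
There is a constant $C$, depending only on $f$ and $\Delta$, with the
following property. If a word of length $n$ is sporadic for $k$, then
$\beta^k\leq Cn^d$ when $\beta$ is a Salem number, and $\beta^k\leq C$
when $\beta$ is a PV number.
\end{lem}

\begin{proof}
Let $y=\sum e_i\beta^i\neq 0$. In the Salem case $\sigma(y)=O(n)$ for
every $\sigma$. Since $\ell(\beta^ky)=0$, equation \eqref{eq:ell} gives
$y=O(n\beta^{-k})$. The norm of $y$ is thus a nonzero integer of size
$O(n^d\beta^{-k})$. In the PV case $\sigma(y)=O(1)$, and the same
argument gives a norm of size $O(\beta^{-k})$.
\end{proof}

The proof of the next lemma uses the freedom in the choice of digits to
make a conjugate of modulus 1 drift. Arguments of this kind appear in
\cite{ak,bf}.

\begin{lem}\label{lem:exist}
Under the hypotheses of Proposition~\ref{prop:deg}, we have
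$E_k(x)\neq 0$ for all large $k$.
\end{lem}

\begin{proof}
Put $g_i=f_{k+i}$. Since $f_i=\kappa\beta^i+O(1)$, we have
$g_{i+1}/g_i=\beta+O(\beta^{-k-i})$. Take $k$ so large that all these
ratios are at most $\beta+1$. Let $\omega=\exp(\sqrt{-1}\,\vartheta)$
be a conjugate of $\beta$ on the unit circle. It is not real.

Given $n$, set $t_n=0$. For $i=n-1,\dots,0$ in turn, choose an integer
$e_i$ such that
$$ t_i=\frac{g_{i+1}}{g_i}\,t_{i+1}+e_i $$
is within $1/2$ of $\cos i\vartheta$. Then $|t_i|\leq 3/2$ and
$|e_i|\leq\frac32(\beta+2)$. Also $\sum_{i<n}e_ig_i=t_0g_0$, so this
integer is bounded independently of $n$.

On the other hand,
$$ \sum_{i<n}e_i\omega^i=\Big(1-\frac\beta\omega\Big)
   \sum_{i<n}t_i\omega^i+O(1). $$
Using $\frac12|u|\leq\frac12u^2+\frac18$ and
$\sum_{i<n}\cos^2i\vartheta=n/2+O(1)$, we get
$$ \mathrm{Re}\sum_{i<n}t_i\omega^i\geq
   \sum_{i<n}\Big(\cos^2i\vartheta-\frac12|\cos i\vartheta|\Big)
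   \geq\frac n8-O(1). $$
Thus a conjugate of $\sum e_i\beta^i$ tends to infinity with $n$, so
$\sum e_i\beta^i$ takes infinitely many values. Two of our words
therefore have the same $\sum e_ig_i$ but different $\sum e_i\beta^i$.
Pad the shorter one with 0's and subtract. The result has entries of
absolute value at most $3\beta+6$ and is sporadic for $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
For large $k$ the series $E_k(x)$ is nonzero, and its order of
vanishing at $x=0$ is at least $(\beta^k/C)^{1/d}$, with $C$ as in
Lemma~\ref{lem:long}. In particular, the sequence $E_k(x)$ is not
eventually constant. By \eqref{eq:split}, for infinitely many $k$ the
series $V_{k+1}(x)-V_k(x)$ is nonzero and vanishes to order at least
$(\beta^k/C)^{1/d}$. But a nonzero difference of two rational series of
degree at most $m$ vanishes to order at most $2m$.
\end{proof}

The following standard fact will supply the polynomial bounds that
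Proposition~\ref{prop:deg} forbids.

\begin{lem}\label{lem:extract}
Let $G$ be a formal power series over a field in several variables, one
of which is $s$. If $G$ is rational of degree at most $m$, then the
coefficient $G_k$ of $s^k$ in $G$ is rational of degree at most
$(k+1)m$.
\end{lem}

\begin{proof}
Let $WG=U$, where $W=\sum W_js^j\neq 0$ and $U=\sum U_js^j$ are
polynomials of degree at most $m$. After cancelling a power of $s$ we
have $W_0\neq 0$. From $W_0G_k=U_k-\sum_{j\geq 1}W_jG_{k-j}$ it follows
by induction that $W_0^{k+1}G_k$ is a polynomial of degree at most
$(k+1)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Delta$ be the multiset of the differences $a-a'$ with
$0\leq a,a'<N$. The series in question is $\sum_kV_k(x)s^k$. If $\beta$
is a PV number, then each $V_k(x)$ is rational by
Theorem~\ref{thm:main}(a), and $V_k(x)=V_\infty(x)$ for large $k$ by
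Lemma~\ref{lem:long}. So the series is rational.

Conversely, suppose that the series is rational. By
Lemma~\ref{lem:extract}, each $V_k(x)$ is rational of degree $O(k+1)$.
If $\beta$ is a Salem number and $N\geq 3\beta+7$, this contradicts
Proposition~\ref{prop:deg}. If $\beta$ is neither a PV number nor a
Salem number and $N$ is large, the case $k=0$ contradicts
Theorem~\ref{thm:main}(b).
\end{proof}

\section{Large Salem numbers}\label{sec:large}
In this section we prove Theorem~\ref{thm:main}(c). Let
$\beta\geq 10^4$ be a Salem number, and assume for a contradiction that
\begin{equation}\label{eq:hyp}
 \mbox{$J_\alpha(x)$ is rational for every $f$-product whenever
 $|\alpha|=4$.}
\end{equation}
A sum with $|\alpha|=4$ counts quadruples of words. We will choose the
letters so that the four words are forced to move in two pairs. Each
pair makes free choices for a while and then freezes, and the weights
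record how long it stays frozen. If both pairs are frozen for the same
length of time, then the count is one of the series $V_k(x)$.

The first step is to give each word a prescribed starting value. Let
$s_0,s_1$ be indeterminates.

\begin{lem}\label{lem:top}
Assume \eqref{eq:hyp}. Let $c_n(k)$ be the coefficient of $x^k$ in
$Q_0\cdots Q_{n-1}$, where the weights $p_e$ lie in $\qq(s_0,s_1)$. For
$y_1,\dots,y_4\in\zz[\beta]$ and $m_1,\dots,m_4\in\zz$, set
$$ T(n)=\sum_{\pi\in\mathfrak S_4}\ \sum_{k\in\zz}\ \prod_{j=1}^4
   c_n\big(k+m_{\pi(j)}-\ell(y_j\beta^n)\big). $$
Then $\sum_nT(n)x^n\in\qq(s_0,s_1,x)$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_4$ be further indeterminates, and put
$R_i=\sum_jt_jx^{\ell(y_j\beta^i)}$. Consider
$$ \tilde I_n(x)=(1+R_0)\prod_{i=0}^{n-1}
   Q_i\,(1+R_{i+1})(1-R_i+R_i^2-R_i^3+R_i^4). $$
This has the form \eqref{eq:prod}, with coefficients that depend on the
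six indeterminates. Write $\tilde c_n(k)$ for its coefficients, and let
$$ G=\sum_{n\geq 0}x^n\sum_k\prod_{j=1}^4\tilde c_n(k+m_j). $$
Substitute algebraically independent complex numbers for the six
indeterminates. By \eqref{eq:hyp}, $G$ becomes rational over $\cc$, and
hence over any subfield containing its coefficients. It follows that
$G$ is a rational function of $x$, the $s_\nu$, and the $t_j$.

Modulo terms of degree at least 5 in the $t_j$, the product telescopes:
$$ \tilde I_n(x)\equiv(1+R_n)\,Q_0\cdots Q_{n-1}. $$
So the coefficient of $t_1t_2t_3t_4$ in $G$ is $\sum_nT(n)x^n$. Now
apply Lemma~\ref{lem:extract} four times, over the field
$\qq(s_0,s_1)$.
\end{proof}

We next choose the letters. They will lie in $\qq(\beta)$, and we will
clear denominators later. For $e\in\qq(\beta)$ put
$\ov e=-e/(\beta-1)$. The map $e\mapsto\ov e$ is linear, and
$$ \beta\,\ov e+e=\ov e. $$
Let $B=3\beta+6$ and $K=\lceil B/100\rceil+101$. For $\nu=0,1$ define
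$$ A_\nu=\{(100+\nu)j:0\leq j\leq K\},\qquad w_\nu=(100+\nu)K. $$
Since $\beta\geq 10^4$, we have
$$ w_\nu\leq 1.01B+10302<4.1\beta,\qquad -5<\ov{w_\nu}<0. $$

Let $\Delta$ be the multiset of the differences $a_1-a_0$ with
$a_\nu\in A_\nu$. It contains every integer $t$ with $|t|\leq B$.
Indeed, let $j'$ be the least nonnegative integer with
$j'\equiv t\pmod{100}$ and $101j'\geq t$, and write $t=101j'-100j$.
Then $j'\leq 100+B/101$ and $0\leq j\leq 101+B/100$. So
Proposition~\ref{prop:deg} applies to $\Delta$.

Define four \emph{offsets} and two differences by
$$ O_0^-=0,\quad O_1^-=18\beta,\quad O_1^+=27\beta,\quad
   O_0^+=45\beta,\qquad H_\nu=O_\nu^+-O_\nu^-. $$
The letters are the numbers $O_\nu^\pm+a$ with $a\in A_\nu$, together
with the two \emph{markers} $O_\nu^++\ov{w_\nu}$. The letter
$O_\nu^\pm+w_\nu$ has weight $s_\nu^{\pm1}$, and all other letters have
weight 1. Finally, define four \emph{final letters} by
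$$ Z_\nu^+=O_\nu^++w_\nu,\qquad Z_\nu^-=O_\nu^-. $$
All letters lie in $[0,49.1\beta]$. With $\rho=49.2$, any two letters
$e,e'$ therefore satisfy
\begin{equation}\label{eq:rho}
 |e-e'|\leq\rho(\beta-1),\qquad |\ov e-\ov{e'}|\leq\rho.
\end{equation}

\begin{lem}\label{lem:letters}
Let $e,e'$ be letters.
\begin{enumerate}
\item[(a)] If $|e-e'-H_\nu|<100$, then $(e,e')$ is either
$(O_\nu^++a,O_\nu^-+a)$ for some $a\in A_\nu$, or
$(O_\nu^++\ov{w_\nu},O_\nu^-)$.
\item[(b)] If $|e-e'-H_\nu-w_\nu|<100$, then
$(e,e')=(Z_\nu^+,Z_\nu^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
A letter with offset $O$ lies in $[O-5,O+4.1\beta]$. The offsets are
$0,2,3,5$ times $9\beta$, while $H_0$ and $H_1$ are 5 and 1 times
$9\beta$. Each $H_\nu$ is thus a difference of offsets in only one way.
If $e,e'$ do not have the offsets $O_\nu^+,O_\nu^-$ respectively, then
$$ |e-e'-H_\nu|\geq 4.9\beta-5>w_\nu+100, $$
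which excludes both hypotheses. Otherwise $e-e'-H_\nu$ equals $a-a'$ or
$\ov{w_\nu}-a'$, with $a,a'\in A_\nu$. Both claims now follow, because
distinct elements of $A_\nu$ differ by at least 100 and $\ov{w_\nu}<0$.
\end{proof}

Let $Y$ be the finite set of all numbers
$$ \beta(\ov{e_1}-\ov{e_2})+e_3-e_4\qquad\mbox{and}\qquad
   \ov{e_1}-\ov{e_2}-\ov{e_3}+\ov{e_4}, $$
where $e_1,\dots,e_4$ are letters. In particular, $Y$ contains every
$e-e'$ and every $\ov e-\ov{e'}$. For an integer $h\geq 0$ put
$\ell_h(y)=\ell(\beta^hy)/(\kappa\beta^h)$. By \eqref{eq:ell} and
$|\sigma(\beta)|\leq 1$, we have
$\ell_h(\beta^iy)=\beta^iy+O(\beta^{-h})$ for each fixed $y$, uniformly
in $i\geq 0$. So we can fix $h$ such that for all $y\in Y$,
\begin{equation}\label{eq:approx}
 |\ell_h(\beta^iy)-\beta^iy|\leq\tfrac12\quad(i\geq 0),\qquad
 \ell_h(y)\neq 0\ \mbox{ if }y\neq 0.
\end{equation}

Choose a positive integer $q$ such that $qe$ and $q\ov e$ lie in
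$\zz[\beta]$ for every letter $e$. We use Lemma~\ref{lem:top} with the
letters $q\beta^he$ and the weights above. Index the four words by
$(\nu,\pm)$, and take the corresponding $y_j$ and $m_j$ to be
$q\beta^h\ov{O_\nu^\pm}$ and $\ell(q\beta^h\ov{Z_\nu^\pm})$.

Here is what $T(n)$ counts. If the word with index $(\nu,\pm)$ is
$e_{n-1}\cdots e_0$, define
$$ \eta_n=\ov{O_\nu^\pm},\qquad \eta_i=\beta\eta_{i+1}+e_i
   \quad(0\leq i<n). $$
A \emph{configuration} consists of four words of length $n$, together
with a bijection assigning a final letter $Z$ to each word, such that
$\ell_h(\eta_0-\ov Z)$ is the same for all four words. Then $T(n)$ is
the total weight of the configurations.

\begin{lem}\label{lem:lock}
In any configuration the word $(\nu,\pm)$ is assigned the final letter
$Z_\nu^\pm$. Moreover, for each $\nu$ there is an integer
$0\leq b_\nu<n$ such that the pair of letters in position $i$ of the
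words $(\nu,+)$ and $(\nu,-)$ is
\begin{equation}\label{eq:shape}
 \begin{cases}
 (O_\nu^++a_{\nu,i},\ O_\nu^-+a_{\nu,i})\ \mbox{ with }
   a_{\nu,i}\in A_\nu, & i>b_\nu,\\
 (O_\nu^++\ov{w_\nu},\ O_\nu^-), & i=b_\nu,\\
 (Z_\nu^+,\ Z_\nu^-), & i<b_\nu.
 \end{cases}
\end{equation}
\end{lem}

\begin{proof}
Fix $\nu$. Let $\delta_i$ be the difference of the letters in position
$i$ of the words $(\nu,+)$ and $(\nu,-)$, and let $z_i$ be the
difference of their numbers $\eta_i$. Then $z_n=\ov{H_\nu}$ and
$z_i=\beta z_{i+1}+\delta_i$. If the two words are assigned the final
letters $Z'$ and $Z''$, then
\begin{equation}\label{eq:end}
 \ell_h(z_0)=\ell_h(\ov{Z'}-\ov{Z''}).
\end{equation}
By \eqref{eq:rho} and \eqref{eq:approx}, this gives
$|\ell_h(z_0)|\leq\rho+\frac12$.

Suppose that $z_{i+1}=\ov H$, where $H$ is $H_\nu$ or $H_\nu+w_\nu$. We
claim that $|\delta_i-H|<100$. Since $H$ is a difference of two
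letters, we have $z_i\in Y$ and $|\ov H|\leq\rho$. Also
$$ z_i=\ov H+(\delta_i-H). $$
If the claim fails, then $|z_i|\geq 100-\rho$. Now
$z_0=\beta^iz_i+\sum_{j<i}\beta^j\delta_j$, so \eqref{eq:rho} and
\eqref{eq:approx} give
\begin{align*}
 |\ell_h(z_0)|&\geq(100-\rho)\beta^i-\rho(\beta^i-1)-\frac{i+1}2\\
 &=\rho+1.6\,\beta^i-\frac{i+1}{2}\ >\ \rho+\frac12.
\end{align*}
This contradiction proves the claim.

We can now read the two words from the left, using
Lemma~\ref{lem:letters}. If $z_{i+1}=\ov{H_\nu}$, then either the
letters are as in the first line of \eqref{eq:shape} and
$z_i=\ov{H_\nu}$, or they are as in the second line and
$z_i=\ov{H_\nu+w_\nu}$. If $z_{i+1}=\ov{H_\nu+w_\nu}$, then they are as
in the third line and $z_i=z_{i+1}$.

It follows that $z_0=\ov H$, where $H$ is $H_\nu$ or $H_\nu+w_\nu$. The
number $\ov H-\ov{Z'}+\ov{Z''}$ lies in $Y$, so \eqref{eq:end} and
\eqref{eq:approx} give $H=Z'-Z''$. None of the pairs in
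Lemma~\ref{lem:letters}(a) consists of two final letters. Hence
$H=H_\nu+w_\nu$, so the marker does occur, and
Lemma~\ref{lem:letters}(b) gives $(Z',Z'')=(Z_\nu^+,Z_\nu^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take any four words of the shape \eqref{eq:shape}. The product of their
weights is $s_0^{b_0}s_1^{b_1}$. For both of the words $(\nu,\pm)$ we
have
$$ \eta_0-\ov{Z_\nu^\pm}=\sum_{b_\nu<i<n}a_{\nu,i}\beta^i. $$
So the four words form a configuration if and only if
$$ \sum_{b_0<i<n}a_{0,i}f_{h+i}=\sum_{b_1<i<n}a_{1,i}f_{h+i}. $$
By Lemma~\ref{lem:lock} there are no other configurations. Thus
$\sum_nT(n)x^n$ is a power series in $x,s_0,s_1$, and its coefficient
of $s_0^bs_1^b$ is $x^{b+1}V_{h+b+1}(x)$.

By Lemma~\ref{lem:top} this power series is rational. Two applications
of Lemma~\ref{lem:extract} show that $V_k(x)$ is rational of degree
$O(k^2)$ for $k>h$. This contradicts Proposition~\ref{prop:deg}, so
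\eqref{eq:hyp} is false.
\end{proof}

\textsc{Note.} The product obtained from this proof has transcendental
coefficients $p_a$. We may take $P(x)=1$, since each $u_\alpha(n)$ for
a general $P$ is a fixed linear combination of the sums
$u_{\alpha'}(n)$ for $P=1$ with $|\alpha'|=|\alpha|$.

\section{The remaining cases}
When the algorithm of Ekhad and Zeilberger terminates, it produces a
rational function. It therefore cannot terminate on the inputs of
Theorem~\ref{thm:main}(b,c). Observe also that the sequence
$f_0,f_M,f_{2M},\dots$ satisfies a recurrence of our type with largest
zero $\beta^M$, and that $\beta^M$ is a PV number or a Salem number
exactly when $\beta$ is. Taking $M$ large gives a second
characterization with no exceptions: $\beta$ is a PV number if and only
if all the series $J_\alpha(x)$ of all these subsequences are rational.

We have made no effort to optimize the constant $10^4$, but the method
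cannot remove it. Lemma~\ref{lem:lock} works because the later letters
are unable to make up for a single wrong one. When $\beta<2$ they are
able to do so, at least approximately, for every alphabet with two or
more letters. We expect the same statement as in
Theorem~\ref{thm:main}(b).

\begin{conj}
If $\beta$ is a Salem number and $N$ is sufficiently large, then the
series $J_2(x)$ of the product \eqref{eq:N} is not rational.
\end{conj}

Finally, suppose that the minimal characteristic polynomial $\chi$ of
$f$ is reducible. If $\psi$ is an irreducible factor and $E$ is the
shift operator, then $g=(\chi/\psi)(E)f$ is a nonzero sequence with
characteristic polynomial $\psi$, and every $g$-product is an
$f$-product. After changing the sign of $g$ and dropping some initial
terms if necessary, we can apply Theorem~\ref{thm:main}(b,c) to any
factor $\psi$ with a dominant zero greater than 1.

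In the reducible case it is not enough for the largest zero to be a PV
number. If $f_i=2^i+1$, a sequence considered in \cite{zeil,tx}, then
$2f_i-f_{i+1}=1$. So $(1+x)^n$ is an $f$-product, and for it
$J_2(x)=(1-4x)^{-1/2}$. We have not classified the reducible
recurrences.

\end{document}
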